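\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\OO}{\mathscr O}
\newcommand{\VV}{\mathscr V}
\newcommand{\refl}{\mathrm{refl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
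\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lcm}{lcm}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em,itemsep=2pt}
\title[Finite abelian groups and reflections]{Finite abelian groups acting on Fano varieties\\ and klt singularities: Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $c(G)=\sum_i(1-1/d_i)$, where the $d_i$ are the invariant factors of a finite abelian group $G$. Loginov asked whether $c(G)\le n$ whenever $G$ acts faithfully on a rationally connected $n$-fold. Taken over all $n$, this is equivalent to the inequality $c(G)<n$ for actions on $n$-dimensional klt singularities. We prove the local inequality in every dimension when the singularity is $G\QQ$-factorial and the reflections generate a subgroup of prime power index. We deduce the global inequality for a corresponding class of Fano varieties. Both bounds are sharp, and $|G|$ may have any number of prime divisors. The main tool is a fiber power construction that removes primes from $|G|$ one at a time. We also show that the inequality holds on rationally connected fourfolds for all but finitely many groups. The general question remains open.
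\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The ground field is $\CC$. Loginov \cite{Log} described the finite abelian groups acting on rationally connected threefolds by means of one numerical invariant. We study this invariant in arbitrary dimension.

\begin{definition}[{\cite[Definition~1.1]{Log}}]
Let $G\simeq\prod_{i=1}^s\ZZ/d_i\ZZ$, where $d_1\mid\cdots\mid d_s$. The \emph{complexity} of $G$ is
\[
 c(G)=\sum_{i=1}^s\left(1-\frac1{d_i}\right).
\]
\end{definition}

If $c(G)\le n$, then $G$ is the Galois group of a cover of $\PP^n$ by a klt Fano variety \cite[Proposition~1.7]{Log}. So a positive answer to the next question would classify the finite abelian groups acting on rationally connected varieties of each dimension.

\begin{question}[{\cite[Question~1.8]{Log}}]\label{q:main}
Does every finite abelian group $G$ acting faithfully on a rationally connected variety of dimension $n$ satisfy $c(G)\le n$?
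\end{question}

The answer is positive for $n\le3$ by \cite[Theorem~1.2]{Log}. It is positive for $p$-elementary groups by a theorem of Koll\'ar and Zhuang \cite[Corollary~11]{KZ}, which builds on \cite{Hau}. Their argument is a congruence at one prime, and arguments of this kind see only the Sylow subgroups. This is not enough in general. For example, the group $(\ZZ/6\ZZ)^s$ has complexity $5s/6$, while its Sylow subgroups have complexities $s/2$ and $2s/3$. Our aim is to give a method that combines different primes without loss.

It is convenient to work locally. By Proposition~\ref{prop:equivalence}, Question~\ref{q:main} has a positive answer in all dimensions if and only if $c(G)<\dim X$ for every faithful action on a singularity $(X,x)$ of klt type. An element of $G$ is a \emph{reflection} if it fixes pointwise a prime divisor through $x$. Let $G^{\refl}$ be the subgroup generated by the reflections. We count $1$ as a prime power. The following is our main theorem.

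\begin{theorem}\label{thm:local}
For a finite abelian group $G$ and an integer $n\ge1$, the following are equivalent.
\begin{enumerate}
\item We have $c(G)<n$.
\item The group $G$ acts faithfully on an $n$-dimensional $G\QQ$-factorial singularity $(X,x)$ of klt type in such a way that $[G:G^{\refl}]$ is a prime power.
\end{enumerate}
Moreover, in case \textup{(2)}, let $(X,B)$ be a klt pair with $B\ge\sum_jb_j\dv(f_j)$, where $b_j\in\QQ_{>0}$ and the $f_j$ are $G$-invariant regular functions vanishing at $x$. Then
\begin{equation}\label{eq:weighted}
 c(G)+\sum_jb_j<n.
\end{equation}
\end{theorem}

If $G=G^{\refl}$, then \eqref{eq:weighted} follows from the bound \cite[Theorem~18.22]{K92} on the sum of the coefficients of a boundary, applied to $X/G$. That bound is the local, $\QQ$-factorial case of the inequality in Shokurov's toric conjecture, see \cite{BMSZ,MS}. It gives no information on the part of $G$ that acts freely in codimension one. In Theorem~\ref{thm:local} this part may have rank greater than $n$, see Example~\ref{ex:mixed}. For results on arbitrary finite groups up to a subgroup of bounded index, see \cite{BFMS}.

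To state the global version, call the $G$-orbit of a prime divisor a \emph{mirror} if some nontrivial element of $G$ fixes this divisor pointwise. The elements fixing it pointwise form the \emph{inertia group} of the mirror.

\begin{theorem}\label{thm:global}
Let a finite abelian group $G$ act faithfully on a $G\QQ$-factorial klt Fano variety $X$ of dimension $n$ with $\rho(X)^G=1$, and let $\ell$ be a prime. Suppose that the inertia groups of the mirrors generate a subgroup of $\ell$-power index in $G$, and that this remains true when any one mirror is omitted. Then $c(G)\le n$.
\end{theorem}

In the covers of $\PP^n$ constructed in \cite[\S3.2]{Log}, the inertia groups have generators $g_0,\ldots,g_s$ that generate $G$ and sum to zero. These covers satisfy the hypotheses of Theorem~\ref{thm:global}. Hence every group with $c(G)\le n$ occurs there.

Both theorems come from the following reduction, which holds for any index $[G:G^{\refl}]$. It shows that the primes not dividing this index can be removed from any counterexample.

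\begin{theorem}\label{thm:descent}
Let a finite abelian group $G$ act faithfully on a $G\QQ$-factorial singularity $(X,x)$ of klt type. Let $m$ be the largest divisor of $\exp G$ coprime to $[G:G^{\refl}]$. Then there is a faithful action of a finite abelian group $G'$ on a singularity $(X',x')$ of klt type such that every prime divisor of $|G'|$ divides $[G:G^{\refl}]$ and
\[
 \dim X'-c(G')\le m\bigl(\dim X-c(G)\bigr).
\]
\end{theorem}

We do not answer Question~\ref{q:main} in full. Our method stops when two different primes divide $[G:G^{\refl}]$. In the first open dimension, the threefold classification and the boundedness of Fano varieties give the following, with no hypothesis on reflections.

\begin{proposition}\label{prop:four}
Only finitely many finite abelian groups $G$ with $c(G)>4$ act faithfully on rationally connected fourfolds. A finite abelian group $G$ acts faithfully on a four-dimensional singularity of klt type if and only if $c(G)<4$.
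\end{proposition}

\subsection*{Idea of the proof}
We divide $X$ by the Sylow subgroups contained in $G^{\refl}$ and pass to a cover on which the branch divisors become principal. This gives a klt pair
\[
 \Bigl(V,\ B+\sum_i(1-1/e_i)\dv(y_i)\Bigr).
\]
The remaining primes are carried by a group $P$ acting on $V$, and the functions $y_i$ are $P$-semi-invariant.

Let $p$ be a prime that divides exactly $S\ge1$ of the numbers $e_i$. For each of these indices, consider the $p$ copies of $y_i$ on $V^p$. The minimum of $p$ numbers is at most their average. So these copies can be replaced in the boundary by the linear system they span, with coefficient
\[
 p\left(1-\frac1{e_i}\right)=(p-1)+\left(1-\frac1{e_i/p}\right).
\]
We use the first summand to cut $V^p$ by $p-1$ general members of this system. The second summand stays in the boundary, so $e_i$ is replaced by $e_i/p$. The resulting singularity $V'$ is a twisted $p$-fold fiber power of $V$ over $\AA^S$, and it has dimension $p\dim V-(p-1)S$.

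A large subgroup of $P^p$ acts on $V'$, and Lemma~\ref{lem:group} shows that the new complexity is at least $p\,c(G)-(p-1)S$. Thus a counterexample produces a counterexample. After finitely many steps all $e_i$ equal one. If $P$ has prime power order, a congruence for the holomorphic Euler characteristic finishes the proof.

\section{Preliminaries}
This section fixes the notation and proves two lemmas, one on groups and one on hypersurface sections. For singularities of pairs we refer to \cite{KM,K13}.

\subsection{Finite abelian groups}
We write $G_p$ for the Sylow $p$-subgroup of $G$, $\rk G$ for the least number of generators, and $\exp G$ for the exponent. Factors with $d_i=1$ do not affect $c(G)$, and we allow them.

\begin{lemma}[{\cite[Lemma~3.1]{Log}}]\label{lem:monotone}
For a subgroup $H$ of a finite abelian group $G$, we have
\[
 \max\{c(H),c(G/H)\}\le c(G)\le c(H)+c(G/H).
\]
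\end{lemma}

\begin{lemma}\label{lem:group}
Let $p$ be a prime and put $S=\rk G_p$. Let $M\subseteq G$ be a subgroup with $\rk(G/M)\le S$. Then
\[
 c\bigl(pG\times M^{p-1}\bigr)\ge p\,c(G)-(p-1)S.
\]
\end{lemma}
\begin{proof}
Let $d_1\mid\cdots\mid d_s$ be the invariant factors of $G$. Put $t=s-S$ and $G_0=\prod_{i\le t}\ZZ/d_i\ZZ$. For a power $q=\pi^a>1$ of a prime $\pi$, let $r_q(G)$ be the number of invariant factors divisible by $q$. It equals the dimension of $\pi^{a-1}G/\pi^aG$ over $\FF_\pi$. This space is spanned by the image of $\pi^{a-1}M/\pi^aM$ and $S$ further elements. Hence
\[
 r_q(M)\ge\max\{r_q(G)-S,0\}=r_q(G_0)
\]
for all $q$, so $G_0$ embeds into $M$.

The prime $p$ divides $d_i$ exactly for $i>t$. Therefore the numbers $d_1,\ldots,d_t,d_{t+1}/p,\ldots,d_s/p$ form a chain under divisibility, and they are the invariant factors of $pG$. Repeating each of the first $t$ of them $p$ times gives the invariant factors of $pG\times G_0^{p-1}$. By Lemma~\ref{lem:monotone},
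\[
 c\bigl(pG\times M^{p-1}\bigr)\ge p\sum_{i\le t}\left(1-\frac1{d_i}\right)+\sum_{i>t}\left(1-\frac p{d_i}\right)=p\,c(G)-(p-1)S.\qedhere
\]
\end{proof}

\subsection{Singularities and quotients}\label{subsec:quotients}
A \emph{singularity} $(X,x)$ is the germ of a normal variety of positive dimension at a closed point. Groups acting on $(X,x)$ fix $x$. We represent the germ by an invariant affine neighborhood, which we shrink when needed. The singularity is \emph{of klt type} if $(X,B)$ is klt for some effective $\QQ$-divisor $B$. Such singularities are rational \cite[Theorem~5.22]{KM}. If a finite group $G$ acts, then averaging makes $B$ invariant. We call $X$ \emph{$G\QQ$-factorial} if all $G$-invariant Weil divisors are $\QQ$-Cartier.

Let a finite abelian group $G$ act faithfully on a normal quasi-projective variety $X$. Let $R_1,\ldots,R_r$ be the mirrors, regarded as reduced divisors. Their inertia groups $I_1,\ldots,I_r$ are cyclic. Suppose that $G=P\times A$, where $|P|$ and $|A|$ are coprime. Let $\pi\colon X\to W=X/A$ be the quotient, and put
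\[
 D_i=\pi(R_i),\qquad e_i=|I_i\cap A|.
\]
The group $P$ acts faithfully on $W$ and preserves each reduced divisor $D_i$. We have $\pi^*D_i=e_iR_i$, so $D_i$ is $\QQ$-Cartier if $R_i$ is. An effective $G$-invariant $\QQ$-divisor $B$ has the form $\pi^*B_W$ with $B_W\ge0$, and
\begin{equation}\label{eq:hurwitz}
 K_X+B=\pi^*\Bigl(K_W+B_W+\sum_i(1-1/e_i)D_i\Bigr).
\end{equation}
Two pairs related by a finite crepant morphism, as in \eqref{eq:hurwitz}, are either both klt or both not klt \cite[Proposition~5.20]{KM}.

\subsection{Hypersurface sections}
Let $U$ be a nonzero finite-dimensional space of regular functions on a singularity $(Z,z)$. For a prime divisor $E$ over $Z$, put $\ord_EU=\min_{f\in U}\ord_Ef$. Let $B\ge0$ be a $\QQ$-divisor with $K_Z+B$ $\QQ$-Cartier. Given such spaces $U_i$ and rational numbers $c_i\ge0$, we say that $(Z,B+\sum_ic_iU_i)$ is \emph{klt} if
\[
 a(E,Z,B)-\sum_ic_i\ord_EU_i>-1\qquad\text{for every prime divisor $E$ over $Z$.}
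\]

\begin{lemma}\label{lem:cut}
Let $(Z,B+\sum_ic_iU_i)$ be klt. Suppose that $c_1\ge1$ and that all functions in $U_1$ vanish at $z$. Let $F\subsetneq Z$ be a closed subset, let $f\in U_1$ be general, and put $H=\{f=0\}$. Then $(H,z)$ is a singularity of dimension $\dim Z-1\ge1$, it is not contained in $F$, and all restrictions $U_i|_H$ are nonzero. For some $B_H\ge0$, the pair
\[
 \Bigl(H,\ B_H+(c_1-1)U_1|_H+\sum_{i>1}c_iU_i|_H\Bigr)
\]
is klt.
\end{lemma}
\begin{proof}
Take a log resolution $\mu\colon\widetilde Z\to Z$ of $B$ and of the ideals generated by the $U_i$. Let $F_i$ be the fixed divisor of $\mu^*U_i$, so that the moving part is free. Define $\Theta$ by
\[
 K_{\widetilde Z}+\Theta=\mu^*(K_Z+B)+\sum_ic_iF_i.
\]
All coefficients of $\Theta$ are less than one. Since $c_1\ge1$ and $B\ge0$, the divisor $F_1$ is $\mu$-exceptional. So the common zero locus of $U_1$ has codimension at least two. It contains $z$, hence $\dim Z\ge2$.

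Write $\mu^*\dv(f)=F_1+\widetilde H$. By Bertini's theorem, $\widetilde H$ is smooth, and none of its components lies in any proper closed subset fixed in advance. Thus $H=\mu_*\widetilde H$ is reduced, and no component of $H$ lies in $F$ or in the common zero locus of some $U_i$.

Fix an integer $N>\max_ic_i$. Let $\Gamma_i$ be the average of the divisors of $N$ general elements of $U_i$, and put $\Gamma=(c_1-1)\Gamma_1+\sum_{i>1}c_i\Gamma_i$. The crepant pullback of $H+B+\Gamma$ is the sum of $\Theta$, of $\widetilde H$, and of general members of free linear systems with coefficients less than one. Its support has simple normal crossings. Hence $(Z,H+B+\Gamma)$ is plt. By adjunction \cite[Theorems~4.9 and~4.16]{K13}, the divisor $H$ is normal and $(H,B_H+\Gamma|_H)$ is klt, where $B_H\ge0$ is the different of $B$. It remains to note that $\ord_E(U_i|_H)\le\ord_E(\Gamma_i|_H)$ for every prime divisor $E$ over $H$.
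\end{proof}

\section{Groups of prime power order}\label{sec:prime}
Here we treat the case in which the induction of Section~\ref{sec:powers} ends. The argument refines the rank bound of \cite{KZ}. It uses the identity $1+u+\cdots+u^{q-1}=(u-1)^{q-1}$, valid in characteristic $\ell$ when $q$ is a power of $\ell$. This is in the spirit of Olson's group ring argument for zero-sum sequences \cite{Ols}.

\begin{lemma}\label{lem:euler}
Let a finite abelian $\ell$-group $P$ act faithfully on a smooth connected projective variety $Z$. If $c(P)>\dim Z$, then $\ell$ divides $\chi(\OO_Z)$.
\end{lemma}
\begin{proof}
Let $q_1,\ldots,q_s$ be the invariant factors of $P$, and put $q=\exp P$ and $n=\dim Z$. By Kummer theory,
\[
 \CC(Z)=\bigoplus_{0\le a_i<q_i}f_1^{a_1}\cdots f_s^{a_s}\,\CC(Z)^P
\]
for some functions $f_i$ with $f_i^{q_i}\in\CC(Z)^P$, and the summands are the eigenspaces of $P$. Choose a smooth projective model $Y$ of $\CC(Z)^P$ on which $\dv(f_i^{q_i})=\sum_jc_{ij}E_j$, where $\sum_jE_j$ has simple normal crossings. The normalization of $Y$ in $\CC(Z)$ has quotient singularities, which are rational. Decomposing its structure sheaf into eigensheaves gives
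\begin{equation}\label{eq:eigensheaves}
 \chi(\OO_Z)=\sum_{0\le a_i<q_i}\chi\Bigl(Y,\OO_Y\Bigl(\sum_j\lfloor\lambda_j(a)/q\rfloor E_j\Bigr)\Bigr),
 \qquad\lambda_j(a)=\sum_ia_ic_{ij}\frac q{q_i}.
\end{equation}

By Riemann--Roch, $\chi(Y,\OO_Y(\sum_jm_jE_j))$ is an integer-valued polynomial of degree at most $n$ in the $m_j$. So it is an integral linear combination of products $\prod_j\binom{m_j}{k_j}$ with $\sum_jk_j\le n$. For $\lambda\in\ZZ$, we have $(1+t)^\lambda=(1+t^q)^{\lfloor\lambda/q\rfloor}(1+t)^\epsilon$ in $\FF_\ell[[t]]$, where $0\le\epsilon<q$. The coefficient of $t^{qk}$ in this series is $\binom{\lfloor\lambda/q\rfloor}{k}$.

Thus, modulo $\ell$, the sum \eqref{eq:eigensheaves} is a linear combination of coefficients of monomials of degree at most $qn$ in the series
\[
 \sum_a\prod_j(1+t_j)^{\lambda_j(a)}=\prod_i\sum_{a_i=0}^{q_i-1}u_i^{a_i}=\prod_i(u_i-1)^{q_i-1},
 \qquad u_i=\Bigl(\prod_j(1+t_j)^{c_{ij}}\Bigr)^{q/q_i}.
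\]
Since $q/q_i$ is a power of $\ell$, the series $u_i-1$ has order at least $q/q_i$. The product therefore has order at least $\sum_i(q_i-1)q/q_i=q\,c(P)>qn$. All the coefficients in question vanish.
\end{proof}

The passage to singularities follows \cite[\S5]{KZ}.

\begin{lemma}\label{lem:primelocal}
Let a finite abelian $\ell$-group $P$ act faithfully on a rational singularity $(V,v)$. Then $c(P)<\dim V$.
\end{lemma}
\begin{proof}
Take a projective $P$-equivariant resolution on which the reduced preimage $E$ of $v$ is a simple normal crossing divisor. Since the singularity is rational, we have $\chi(\OO_E)=1$, see \cite{Ste} and \cite[\S5]{KZ}. Hence
\[
 1=\sum_Z(-1)^{\codim Z-1}\chi(\OO_Z),
\]
where $Z$ runs over the connected components of the intersections of components of $E$, and the codimension is taken in the resolution. The strata that are not $P$-invariant contribute a multiple of $\ell$. So some invariant stratum $Z$ has $\ell\nmid\chi(\OO_Z)$.

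Let $K$ be the kernel of the action of $P$ on $Z$. Lemma~\ref{lem:euler} gives $c(P/K)\le\dim Z$. The group $K$ acts faithfully on the normal space at a point of $Z$. Thus $\rk K\le\codim Z$, and $c(K)<\codim Z$ because $\codim Z\ge1$. Now apply Lemma~\ref{lem:monotone}.
\end{proof}

\section{Fiber powers}\label{sec:powers}
This section contains the main construction. Passing to a cover and cutting by general hypersurfaces is the method of \cite[Theorem~18.22]{K92}. Working on a self-product is familiar from the subadditivity theorem for multiplier ideals \cite{DEL}. Here the self-product supplies linear systems whose members are all preserved by the group. Such systems need not be available on the original singularity.

\subsection{Marked singularities}
\begin{definition}\label{def:marked}
A \emph{marked singularity} $\VV$ consists of
\begin{enumerate}
\item a singularity $(V,v)$ with a faithful action of a finite abelian group $P$;
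\item nonzero $P$-semi-invariant regular functions $y_1,\ldots,y_r$ vanishing at $v$, where $r\ge0$;
\item positive integers $e_1,\ldots,e_r$ coprime to $|P|$;
\item an effective $\QQ$-divisor $B$ such that $\bigl(V,B+\sum_i(1-1/e_i)\dv(y_i)\bigr)$ is klt.
\end{enumerate}
Its \emph{group}, \emph{defect} and \emph{level} are
\[
 G(\VV)=P\times\prod_i\ZZ/e_i\ZZ,\qquad
 \delta(\VV)=\dim V-c(G(\VV)),\qquad
 m(\VV)=\lcm(e_1,\ldots,e_r).
\]
\end{definition}

The divisors $\dv(y_i)$ may be nonreduced and may share components. The divisor $B$ need not be invariant.

\begin{lemma}\label{lem:marking}
Let a finite abelian group $P$ act faithfully on a singularity $(W,w)$. Let $D_1,\ldots,D_r$ be effective $P$-invariant $\QQ$-Cartier Weil divisors through $w$. Suppose that $\bigl(W,B_W+\sum_i(1-1/e_i)D_i\bigr)$ is klt, where $B_W\ge0$ and the $e_i$ are coprime to $|P|$. Then there are a marked singularity $(V,v,\widetilde P,y_i,e_i,B)$ and a finite morphism $\nu\colon V\to W$ such that
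\begin{enumerate}
\item $\nu$ is equivariant with respect to a surjection $\widetilde P\to P$, and $\nu(v)=w$;
\item $|\widetilde P|$ and $|P|$ have the same prime divisors;
\item $B=\nu^*B_W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiply together the $P$-translates of a local equation of a multiple of $D_i$. This gives a $P$-invariant function $h_i$ with $\dv(h_i)=k_iD_i$ for some $k_i\ge1$. Let $L$ be a field generated over $\CC(W)$ by elements $y_i$ with $y_i^{k_i}=h_i$. It is a compositum of abelian extensions of $\CC(W)^P$. Hence it is Galois over $\CC(W)^P$ with an abelian group $H$, and each $y_i$ is $H$-semi-invariant.

Let $\nu\colon V\to W$ be the normalization in $L$. The order of $h_i$ along every prime divisor of $W$ is divisible by $k_i$, so $\nu$ is \'etale in codimension one. We have $\dv(y_i)=\nu^*D_i$. Thus the pair in Definition~\ref{def:marked}(4), with $B=\nu^*B_W$, is klt.

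Choose $v\in\nu^{-1}(w)$. The kernel of $H\to P$ acts transitively on $\nu^{-1}(w)$, and $P$ fixes $w$. So the stabilizer $H_v$ surjects onto $P$. Let $\widetilde P$ be the product of the Sylow subgroups of $H_v$ for the primes dividing $|P|$.
\end{proof}

\subsection{Lowering the level}
\begin{proposition}\label{prop:step}
Let $\VV$ be a marked singularity with acting group $P$, and let $p$ be a prime divisor of $m(\VV)$. Then there is a marked singularity $\VV'$ with acting group $P'\subseteq P^p$ such that
\[
 m(\VV')=m(\VV)/p,\qquad\delta(\VV')\le p\,\delta(\VV).
\]
\end{proposition}
\begin{proof}
Put $G=G(\VV)$, $I=\{i: p\mid e_i\}$ and $S=|I|$. Since $p\nmid|P|$, we have $S=\rk G_p$. Let $\chi_i$ be the character of $y_i$, and put $K=\bigcap_{i\in I}\ker\chi_i$.

\smallskip\noindent\textbf{Step 1. Linear systems on the product.}
Consider the singularity $Z=V^p$ at the point $z=(v,\ldots,v)$. Let $y_{ij}$ be the pullback of $y_i$ from the $j$th factor, and let $B_Z$ be the sum of the $p$ pullbacks of $B$. A product of klt pairs is klt, as one sees on the product of log resolutions. Hence
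\[
 \Bigl(Z,\ B_Z+\sum_{i,j}(1-1/e_i)\dv(y_{ij})\Bigr)
\]
is klt. For $i\in I$, let $U_i$ be the span of $y_{i1},\ldots,y_{ip}$. Every prime divisor $E$ over $Z$ satisfies
\[
 p\,\ord_EU_i=p\min_j\ord_Ey_{ij}\le\sum_j\ord_Ey_{ij}.
\]
It follows that the pair
\begin{equation}\label{eq:productpair}
 \Bigl(Z,\ B_Z+\sum_{i\in I}(p-p/e_i)U_i+\sum_{i\notin I}\sum_j(1-1/e_i)\,\CC y_{ij}\Bigr)
\end{equation}
is klt.

\smallskip\noindent\textbf{Step 2. The acting group.}
Put
\[
 P'=\{(g_1,\ldots,g_p)\in P^p:\ \chi_i(g_1)=\cdots=\chi_i(g_p)\text{ for all }i\in I\}\simeq P\times K^{p-1}.
\]
The group $P'$ acts faithfully on $Z$. It acts by scalars on each $U_i$ and on each line $\CC y_{ij}$. Let $F\subsetneq Z$ be the union of the fixed loci of its nontrivial elements.

\smallskip\noindent\textbf{Step 3. Cutting.}
For $i\in I$, the coefficient of $U_i$ in \eqref{eq:productpair} is at least $p-1$. So we can apply Lemma~\ref{lem:cut} successively, $p-1$ times for each $U_i$. After each application we replace the closed set $F$ and all spaces of functions by their restrictions. We obtain a singularity $(V',z)$ with
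\begin{equation}\label{eq:newdimension}
 \dim V'=p\dim V-(p-1)S.
\end{equation}
It is cut out by $P'$-semi-invariant functions, so $P'$ acts on it. The action is faithful because $V'\not\subseteq F$.

Each cut by a member of $U_i$ lowers the dimension of the restriction of $U_i$, and the final restriction is nonzero. Since $\dim U_i\le p$, the space $U_i|_{V'}$ is spanned by one function $y_i'$. Its remaining coefficient is $1-p/e_i$. Thus, for some $B'\ge0$, the pair
\[
 \Bigl(V',\ B'+\sum_{i\in I}\Bigl(1-\frac1{e_i/p}\Bigr)\dv(y_i')+\sum_{i\notin I}\sum_j\Bigl(1-\frac1{e_i}\Bigr)\dv(y_{ij}|_{V'})\Bigr)
\]
is klt. These data form a marked singularity $\VV'$ of level $m(\VV)/p$.

\smallskip\noindent\textbf{Step 4. The defect.}
Put $M=K\times\prod_{i\notin I}\ZZ/e_i\ZZ\subseteq G$. Then
\[
 G(\VV')\simeq P\times K^{p-1}\times\prod_{i\in I}\ZZ/(e_i/p)\ZZ\times\prod_{i\notin I}(\ZZ/e_i\ZZ)^p\simeq pG\times M^{p-1}.
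\]
The quotient $G/M$ is the product of $P/K\subseteq(\CC^\times)^S$ and $\prod_{i\in I}\ZZ/e_i\ZZ$. These two groups have coprime orders and ranks at most $S$, so $\rk(G/M)\le S$. Lemma~\ref{lem:group} gives
\[
 c(G(\VV'))\ge p\,c(G)-(p-1)S.
\]
Subtracting this from \eqref{eq:newdimension} proves the proposition.
\end{proof}

\begin{corollary}\label{cor:descent}
Let $\VV$ be a marked singularity of level $m$ with acting group $P$. Then some subgroup $P'\subseteq P^m$ acts faithfully on a singularity $(V',v')$ of klt type with
\[
 \dim V'-c(P')\le m\,\delta(\VV).
\]
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:step} until the level equals one. At level one, the group of a marked singularity is its acting group.
\end{proof}

\begin{corollary}\label{cor:defect}
Let $\VV$ be a marked singularity whose acting group $P$ has prime power order. Then $\delta(\VV)>0$. More generally, suppose that $B\ge\sum_jb_j\dv(f_j)$, where $b_j\in\QQ_{>0}$ and the $f_j$ are $P$-invariant regular functions vanishing at $v$. Then $\delta(\VV)>\sum_jb_j$.
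\end{corollary}
\begin{proof}
The first assertion follows from Corollary~\ref{cor:descent} and Lemma~\ref{lem:primelocal}.

For the second, choose $N\ge1$ such that all $Nb_j$ are integers. Consider $V^N$ with the action of $P^N$ and with the product boundary. Let $U_j$ be the span of the $N$ pullbacks of $f_j$. It consists of $P^N$-invariant functions. As in Step~1 above, the pair stays klt when we replace the $N$ pullbacks of $b_j\dv(f_j)$ by $Nb_jU_j$. As in Step~3, we cut $Nb_j$ times by general members of each $U_j$. The result is a marked singularity of dimension $N(\dim V-\sum_jb_j)$ with acting group $P^N$, in which each $e_i$ is repeated $N$ times. Its group is $G(\VV)^N$, which has complexity $Nc(G(\VV))$. So its defect is $N(\delta(\VV)-\sum_jb_j)$, and this is positive by the first assertion.
\end{proof}

\section{Proofs of the main results}

\subsection{Singularities}
\begin{example}\label{ex:fermat}
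Suppose that $c(G)<n$, and let $1<d_1\mid\cdots\mid d_s$ be the invariant factors of $G$. If $s\le n$, then $G$ acts diagonally on $\AA^n$ as a group generated by reflections. If $s>n$, then $n\ge2$, and we use an affine form of the construction in \cite[\S3.2]{Log}. Take a general linear subspace $L\subset\AA^s$ of dimension $n$, and put
\[
 X=\{(x_1,\ldots,x_s)\in\AA^s:\ (x_1^{d_1},\ldots,x_s^{d_s})\in L\}.
\]
The coordinate hyperplanes cut out divisors $H_i\subset L$ that have simple normal crossings away from the origin. So $X$ is a weighted homogeneous complete intersection that is smooth away from the origin. Hence it is normal and irreducible.

The group $G=\prod_i\mu_{d_i}$ acts faithfully on $X$ and is generated by reflections. The quotient is $L$, so $X$ is $G\QQ$-factorial. The blowup of the origin is a log resolution of $(L,\sum_i(1-1/d_i)H_i)$, and its exceptional divisor has log discrepancy $n-c(G)>0$. Thus $X$ is klt by \eqref{eq:hurwitz}.
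\end{example}

\begin{proof}[Proofs of Theorems~\ref{thm:descent} and~\ref{thm:local}]
Let $G$ act faithfully on a $G\QQ$-factorial singularity $(X,x)$, and let $(X,B)$ be klt. We may assume that every mirror passes through $x$. We may also replace $B$ by its average over $G$. This preserves an inequality $B\ge\sum_jb_j\dv(f_j)$ with invariant $f_j$.

Write $G=P\times A$, where $P$ is the product of the Sylow subgroups for the primes dividing $[G:G^{\refl}]$. Then $\exp A=m$ and $A\subseteq G^{\refl}$. We use the notation of Subsection~\ref{subsec:quotients}. The inertia groups $I_i$ generate $G^{\refl}$, and the projection of $I_i$ to $A$ is $I_i\cap A$. So the cyclic groups $I_i\cap A$ generate $A$. Therefore $\prod_i\ZZ/e_i\ZZ$ surjects onto $A$, and $\lcm(e_i)=m$.

By \eqref{eq:hurwitz}, Lemma~\ref{lem:marking} applies to $W=X/A$. It gives a marked singularity $\VV$ of level $m$ and dimension $\dim X$ such that $G(\VV)$ surjects onto $G$. By Lemma~\ref{lem:monotone},
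\[
 \delta(\VV)\le\dim X-c(G).
\]
Theorem~\ref{thm:descent} now follows from Corollary~\ref{cor:descent}.

Suppose that $[G:G^{\refl}]$ is a prime power. Then the acting group of $\VV$ has prime power order. The functions $f_j$ descend to $W$, and $B_W\ge\sum_jb_j\dv(f_j)$ there. Their pullbacks to $V$ satisfy the hypothesis of Corollary~\ref{cor:defect}. Hence $\delta(\VV)>\sum_jb_j$, which proves \eqref{eq:weighted}. The case of an empty sum is the implication $(2)\Rightarrow(1)$. The converse is Example~\ref{ex:fermat}.
\end{proof}

\begin{example}\label{ex:mixed}
Let $m\ge3$ be odd, let $k\ge2$, and put $s=2mk+1$ and $n=s-k$. The group $\mu_{2m}^s$ has complexity $n-1/(2m)$. Let $X$ be the corresponding singularity of Example~\ref{ex:fermat}. It is an isolated complete intersection singularity of dimension at least four, so it is factorial by Grothendieck's theorem. Put
\[
 G=\Bigl\{(\zeta_i)\in\mu_{2m}^s:\ \prod_i\zeta_i^m=1\Bigr\}\simeq\ZZ/m\ZZ\times(\ZZ/2m\ZZ)^{s-1}.
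\]
A reflection changes at most one coordinate, so $G^{\refl}=\mu_m^s$ and $G/G^{\refl}\simeq(\ZZ/2\ZZ)^{s-1}$. Theorem~\ref{thm:local} applies, although $G/G^{\refl}$ has rank greater than $n$. We have
\[
 c(G)=n-\frac1m,\qquad c(G^{\refl})=n-k-\frac1m,\qquad c(G_2)=mk.
\]
Thus the bound is sharp for $G$, while the separate bounds for $G^{\refl}$ and $G_2$ fall short by an amount proportional to $n$ when $m$ is fixed.
\end{example}

\subsection{Fano varieties}
We use the following fact \cite[Lemma~3.1]{K13}. Let $(W,\Delta)$ be a projective klt pair, and let $L$ be an ample line bundle that is $\QQ$-linearly equivalent to a positive multiple of $-(K_W+\Delta)$. Then the cone $C(W,L)=\Spec\bigoplus_{j\ge0}H^0(W,L^j)$, together with the cone over $\Delta$, is a klt pair.

We also note that if $d=\exp G$, then $c(G\times\ZZ/d\ZZ)=c(G)+1-1/d$ and $d\,c(G)\in\ZZ$. Hence, for an integer $n$,
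\begin{equation}\label{eq:rounding}
 c(G\times\ZZ/d\ZZ)<n+1\quad\Longrightarrow\quad c(G)\le n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Write $G=P\times A$ with $P=G_\ell$, and use the notation of Subsection~\ref{subsec:quotients}. Put $\Delta=\sum_i(1-1/e_i)D_i$. By \eqref{eq:hurwitz}, the pair $(W,\Delta)$ is klt and $-(K_W+\Delta)$ is ample. Choose a $P$-linearized line bundle $L$ whose class is a positive multiple of $-(K_W+\Delta)$.

On a klt Fano variety, numerical equivalence coincides with $\QQ$-linear equivalence. Since $X$ is $G\QQ$-factorial and $\rho(X)^G=1$, every mirror is $\QQ$-linearly equivalent to a multiple of $-K_X$. So every $D_i$ is $\QQ$-linearly equivalent to a multiple of $L$, and the cone over $D_i$ is $\QQ$-Cartier on $C(W,L)$. Put $q=\exp P$. The group $P\times\mu_q$ acts faithfully on $C(W,L)$, with $\mu_q$ acting through the grading, and it preserves the cone over each $D_i$. Lemma~\ref{lem:marking}, Corollary~\ref{cor:defect} and Lemma~\ref{lem:monotone} give
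\begin{equation}\label{eq:conebound}
 c\Bigl(P\times\ZZ/q\ZZ\times\prod_i\ZZ/e_i\ZZ\Bigr)<n+1.
\end{equation}

Let $p\ne\ell$ be a prime divisor of $|G|$. The cyclic groups $(I_i)_p$ generate $G_p$, so one of them has order $\exp G_p$. By hypothesis, the others still generate $G_p$. Hence the Sylow $p$-subgroup of $\prod_i\ZZ/e_i\ZZ$ surjects onto $G_p\times\ZZ/(\exp G_p)\ZZ$. It follows that the group in \eqref{eq:conebound} surjects onto $G\times\ZZ/(\exp G)\ZZ$. Lemma~\ref{lem:monotone} and \eqref{eq:rounding} give $c(G)\le n$.
\end{proof}

\section{Arbitrary actions}
In this last section, we drop the hypotheses on reflections. We compare the local and global questions and prove Proposition~\ref{prop:four}.

We use the equivariant minimal model program \cite{Pr}: a rationally connected $G$-variety is $G$-birational to a terminal $G\QQ$-factorial Mori fiber space. The fibers of such a space are rationally connected, as is every klt log Fano variety \cite{Zh}.

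\begin{lemma}\label{lem:fibration}
Suppose that Question~\ref{q:main} has a positive answer in all dimensions less than $n$. Let a finite abelian group $G$ act faithfully on a rationally connected $n$-fold $X$. If there is a dominant $G$-equivariant rational map $X\dashrightarrow Z$ with rationally connected general fiber and $0<\dim Z<n$, then $c(G)\le n$.
\end{lemma}
\begin{proof}
Let $N$ be the kernel of the action of $G$ on $\CC(Z)$. After regularization, $N$ acts faithfully on a general fiber, and $G/N$ acts faithfully on the rationally connected variety $Z$. Hence $c(G)\le c(N)+c(G/N)\le n$.
\end{proof}

\begin{proposition}\label{prop:equivalence}
Let $(\mathrm G_n)$ be the assertion that Question~\ref{q:main} has a positive answer in dimension $n$. Let $(\mathrm L_n)$ be the assertion that $c(G)<n$ for every finite abelian group $G$ acting faithfully on an $n$-dimensional singularity of klt type. Then, for $n\ge1$,
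\begin{enumerate}
\item $(\mathrm G_n)$ implies $(\mathrm L_{n+1})$;
\item $(\mathrm L_2),\ldots,(\mathrm L_{n+1})$ together imply $(\mathrm G_n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $G$ act faithfully on a klt germ $(X,B,x)$ of dimension $n+1$, with $B$ invariant. The quotient pair has a Koll\'ar component, that is, the exceptional divisor of a plt blowup of the closed point \cite[Lemma~1]{Xu}. Its preimage is a Koll\'ar component $E$ over $x$ \cite[Lemma~2.13]{LX}. So $E$ is a $G$-invariant prime divisor over $X$ that carries a klt log Fano pair, and hence it is rationally connected. The kernel $I$ of the action of $G$ on $E$ is cyclic. Thus $c(G)\le c(I)+c(G/I)<1+n$.

(2) By induction on $n$ and Lemma~\ref{lem:fibration}, it suffices to consider an action on a terminal Fano $n$-fold $X$. Put $d=\exp G$. The group $G\times\mu_d$ acts faithfully on the klt cone $C(X,-kK_X)$, where $k>0$ is sufficiently divisible. Apply $(\mathrm L_{n+1})$ and \eqref{eq:rounding}.
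\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
The assertions $(\mathrm G_1)$, $(\mathrm G_2)$ and $(\mathrm G_3)$ hold by \cite[Theorem~1.2]{Log}. So the statement about singularities follows from Proposition~\ref{prop:equivalence}(1) and Example~\ref{ex:fermat}.

Let $G$ act faithfully on a rationally connected fourfold $X$, and suppose that $c(G)>4$. By Lemma~\ref{lem:fibration}, we may assume that $X$ is a terminal Fano variety. We claim that the linear algebraic group $\Aut(X)$ is finite.

Suppose that it is not. The abelian group $G$ has an eigenvector $\xi$ in the Lie algebra of $\Aut(X)$. The Jordan decomposition is preserved by conjugation and by scaling, so we may assume that $\xi$ is nilpotent or semisimple. The smallest algebraic subgroup whose Lie algebra contains $\xi$ is then the additive group or a torus, and $G$ normalizes it. Inside it, choose a minimal nontrivial closed connected subgroup $T$ normalized by $G$.

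The rational quotient of $X$ by $T$ is $G$-equivariant, and its general fibers are rational of positive dimension. By Lemma~\ref{lem:fibration}, the group $T$ has a dense orbit. Since $T$ is commutative, it acts freely on this orbit. So $T$ is a torus of dimension four. By minimality, the representation of $G$ on the rational cocharacter space of $T$ is irreducible. Hence the image of $G$ in $\Aut(T)$ is generated by one element $\sigma$, whose characteristic polynomial is a cyclotomic polynomial $\Phi$ of degree four.

An element of $G$ that commutes with $T$ acts on the dense orbit as a translation. Since it also commutes with $G$, it lies in $T^\sigma$. This group has order $\Phi(1)\in\{1,5\}$. Thus $\rk G\le2$, contrary to $c(G)>4$. The claim follows.

Terminal Fano fourfolds form a bounded family \cite[Theorem~1.1]{Bir}. So a fixed multiple of $-K_X$ embeds each of them into a projective space, with finitely many possible Hilbert polynomials. The group $\Aut(X)$ is the stabilizer of the corresponding point of the Hilbert scheme in the projective linear group. For an action of an algebraic group on a scheme of finite type, the finite stabilizers have bounded order. Hence $|G|$ is bounded.
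\end{proof}

\begin{thebibliography}{BMSZ}
\bibitem[Bir]{Bir} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.
\bibitem[BFMS]{BFMS} L.~Braun, S.~Filipazzi, J.~Moraga, R.~Svaldi, \emph{The Jordan property for local fundamental groups}, Geom. Topol. \textbf{26} (2022), 283--319.
\bibitem[BMSZ]{BMSZ} M.~Brown, J.~McKernan, R.~Svaldi, H.~Zong, \emph{A geometric characterization of toric varieties}, Duke Math. J. \textbf{167} (2018), 923--968.
\bibitem[DEL]{DEL} J.-P.~Demailly, L.~Ein, R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.
\bibitem[Hau]{Hau} O.~Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019), 260--288.
\bibitem[K92]{K92} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).
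\bibitem[K13]{K13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.
\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[KZ]{KZ} J.~Koll\'ar, Z.~Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.
\bibitem[LX]{LX} C.~Li, C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627.
\bibitem[Log]{Log} K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds III: Classification}, arXiv:2611.28885.
\bibitem[MS]{MS} J.~Moraga, R.~Svaldi, \emph{A geometric characterization of toric singularities}, arXiv:2108.01717.
\bibitem[Ols]{Ols} J.~E.~Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.
\bibitem[Pr]{Pr} Yu.~Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys \textbf{76} (2021), 461--542.
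\bibitem[Ste]{Ste} J.~Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. \textbf{40}, Part~2 (1983), 513--536.
\bibitem[Xu]{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.
\bibitem[Zh]{Zh} Q.~Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.
\end{thebibliography}
\end{document}
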